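\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ze}{\zeta_{\rm eff}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\TeV}{\,{\rm TeV}}

\title{\bf Bounding the anomalous $\gamma\gamma\gamma Z$ coupling at the LHC\\ with photon--$Z$ fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A limit on the anomalous $\gamma\gamma\gamma Z$ coupling is derived from the endpoints of the inclusive $\gamma\gamma$ and $\ell\bar\ell\gamma$ mass spectra recorded by ATLAS in Run~2. Most of the sensitivity comes from $\gamma Z\to\gamma\gamma$, with the $Z$ boson in the initial state. Other quartic couplings interfere with this signal, but we show that they can cancel only a bounded fraction of it, whatever their size. An analytic leading-order calculation gives $\ze<2.8\cdot10^{-14}\GeV^{-4}$ at 95\% CL, where $\ze$ is a norm on the two CP-even and two CP-odd $\gamma\gamma\gamma Z$ coefficients. The limit uses only energies at which this coupling respects unitarity. It is four times below the reach projected for proton tagging with $3000\,{\rm fb}^{-1}$, and thirteen times below values allowed by the unitarized 2026 ATLAS combination.
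\end{abstract}

\section{Introduction}

The Large Hadron Collider produces pairs of electroweak bosons with masses of several TeV, and thereby tests their self-interactions at very short distances. Neutral quartic interactions are of special interest because the Standard Model (SM) generates them only through loops. This work concerns the $\gamma\gamma\gamma Z$ vertex.

Baldenegro, Fichet, von Gersdorff and Royon \cite{BFGR} proposed to measure it in $pp\to p\gamma Zp$ with two tagged protons. They projected a 95\% CL reach on its coefficient $\zeta$ of $1.2\cdot10^{-13}\GeV^{-4}$ with $300\,{\rm fb}^{-1}$ and $1.1\cdot10^{-13}\GeV^{-4}$ with $3000\,{\rm fb}^{-1}$. Operators containing this vertex have since been constrained in vector boson scattering with two jets \cite{ATLASnunu,ATLAScomb,ATLASaajj}, and projections exist for future lepton colliders \cite{CLIC,MuC}.

We require neither protons nor jets, and we use the vertex in both directions, $\gamma\gamma\to\gamma Z$ and $\gamma Z\to\gamma\gamma$. The difficulty is that an inclusive measurement does not identify the incoming bosons. Photon and $Z$ exchange interfere, so the $4\gamma$, $\gamma\gamma ZZ$ and $\gamma ZZZ$ couplings could conceal a $\gamma\gamma\gamma Z$ signal. Our main theoretical result is a lower bound on both rates that depends on the $\gamma\gamma\gamma Z$ coupling alone.

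Several ingredients come from earlier work. Inclusive $\gamma\gamma$ and $Z\gamma$ spectra were used to constrain gluonic quartic couplings in Ref.~\cite{EGM}. Untagged photon fusion has been studied as a source of diphoton resonances \cite{res}. The photon flux \cite{Budnev,LUX}, the $Z$ flux \cite{EVA} and their interference \cite{mixed,HL} are all known.

Sections~\ref{se:XS} and \ref{se:NP} describe the vertex and the couplings that accompany it. The lower bound is derived in Sec.~\ref{se:pp} and evaluated in Sec.~\ref{se:rates}. Sections~\ref{se:sel} and \ref{se:lim} present the data and the limits. No events were simulated: the rates follow from the formulas and tables below, and the efficiencies are estimated from published ATLAS results.

\section{The $\gamma\gamma\gamma Z$ interactions at high energy}
\label{se:XS}

Write $(XY)=X^{\mu\nu}Y_{\mu\nu}$. Four dimension-eight operators can be built from three photon field strengths and one $Z$ field strength,
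\be
{\cal L}=\zeta\,(FF)(FZ)+\tilde\zeta\,(F\tilde F)(F\tilde Z)
+\chi_1(FF)(F\tilde Z)+\chi_2(F\tilde F)(FZ)\,.
\label{eq:L}
\ee
The first two are those of Ref.~\cite{BFGR}, and the last two are CP-odd. In terms of self-dual and anti-self-dual fields, ${\cal L}$ consists of $(F_+F_+)(F_-Z_-)$, $(F_+F_+)(F_+Z_+)$ and their conjugates. Up to complex conjugation, the respective coefficients are
\be
\zeta_+=\zeta+\tilde\zeta+i(\chi_1-\chi_2)\,,\qquad
\zeta_-=\zeta-\tilde\zeta+i(\chi_1+\chi_2)\,.
\ee

We will need diboson masses $m=\sqrt s>2.4\TeV$, where $m_Z^2/s<0.2\%$ can be neglected. The contraction of two plane-wave field strengths of equal duality has modulus $2|k_i\cdot k_j|$. The nonzero helicity amplitudes, for either direction of the reaction, are therefore
\be
\frac{|{\cal M}_{++\to++}|}{s^2}=\frac{|{\cal M}_{+-\to+-}|}{u^2}=\frac{|{\cal M}_{+-\to-+}|}{t^2}=2|\zeta_+|\,,\qquad
\frac{|{\cal M}_{++\to--}|}{s^2+t^2+u^2}=2|\zeta_-|\,,
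\label{eq:amp}
\ee
with the same moduli when all helicities are reversed. Since $(s^2+t^2+u^2)^2=2(s^4+t^4+u^4)$, the unpolarized rates depend on a single combination,
\be
\ze^2=\frac{|\zeta_+|^2+2|\zeta_-|^2}{3}
=\zeta^2+\tilde\zeta^2-\tfrac23\zeta\tilde\zeta+\chi_1^2+\chi_2^2+\tfrac23\chi_1\chi_2\,.
\label{eq:zeff}
\ee
They read
\be
\frac{d\sigma_{\gamma\gamma\to\gamma Z}}{d\Omega}=\frac{3\,\ze^2s^3}{256\pi^2}(3+\cos^2\theta)^2\,,\qquad
\sigma_{\gamma\gamma\to\gamma Z}=2\,\sigma_{\gamma Z_T\to\gamma\gamma}=\frac{21}{40\pi}\,\ze^2s^3\,,
\label{eq:xs}
\ee
where the factor 2 comes from the identical final photons. For $\chi_{1,2}=0$ the first formula agrees with Ref.~\cite{BFGR}. By Eq.~\eqref{eq:amp}, the cross section of an unpolarized photon on a transverse $Z$ is the same for both $Z$ helicities.

The unitarity conditions of Ref.~\cite{BFGR} are $|\zeta_+|s^2<4\pi$ and $|\zeta_-|s^2<12\pi/5$. Both hold in every direction of coupling space if
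\be
\ze\,m^4<6.1\,.
\label{eq:unit}
\ee
The decay width given there becomes, in this notation,
\be
\Gamma^{\rm NP}(Z\to\gamma\gamma\gamma)=\frac{m_Z^9}{8640\pi^3}\,\frac{3|\zeta_+|^2+5|\zeta_-|^2}{4}
\le\frac{m_Z^9\,\ze^2}{3840\pi^3}\,.
\label{eq:width}
\ee
It extends to complex $\zeta_\pm$ because the four chiral operators produce distinct sets of photon helicities.

\section{Contributions from New Physics}
\label{se:NP}

New Physics that respects $SU(2)_L\times U(1)_Y$ generates Eq.~\eqref{eq:L} together with other quartic vertices. For example, a heavy scalar coupled as $\varphi\,[(FF)/f^{\gamma\gamma}+(FZ)/f^{\gamma Z}]$ gives \cite{BFGR}
\be
\zeta=\frac1{f^{\gamma\gamma}f^{\gamma Z}m_\varphi^2}\,,
\label{eq:scalar}
\ee
along with $4\gamma$ and $\gamma\gamma ZZ$ couplings.

The experiments use the operators of Ref.~\cite{Eboli}, among them $f_{T8}(BB)^2$ and $f_{T9}B_{\alpha\mu}B^{\mu\beta}B_{\beta\nu}B^{\nu\alpha}$. We absorb $\Lambda^{-4}$ into the coefficients. The second structure equals $\frac12(BB)^2+\frac14(B\tilde B)^2$. Substituting $B=c_wF-s_wZ$, with $s_w^2=0.231$, gives
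\be
(\zeta,\tilde\zeta)=-4s_wc_w^3\left(f_{T8}+\tfrac12f_{T9},\ \tfrac14f_{T9}\right).
\label{eq:map}
\ee
Hence $\ze=1.30\,|f_{T8}|$ or $\ze=0.62\,|f_{T9}|$ when one operator is present. The remaining operators change the ratios between the vertices. A general limit on $\ze$ must therefore leave the other vertices free, and we allow their amplitudes arbitrary size, phase, and dependence on energy and angle.

\section{The $pp\to\gamma\gamma X$ and $pp\to\gamma ZX$ processes at the LHC}
\label{se:pp}

\subsection{Photon and $Z$ flux}

We work at leading order and at leading power in $Q^2/m^2$, where $Q^2$ is the virtuality of an incoming boson. Integration over the azimuths of the proton remnants removes the interference between different boson helicities. For each transverse helicity $\lambda$, the flux is a $2\times2$ matrix $\Phi^\lambda_{ab}(x)$ with $a,b\in\{\gamma,Z\}$ \cite{mixed}. For a given final state,
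\be
d\sigma=\sum_{\lambda_1\lambda_2}\int dx_1dx_2\,\frac{d\Pi_2}{2s}\;
{\cal M}^\dagger\big[\Phi^{\lambda_1}(x_1)\otimes\Phi^{\lambda_2}(x_2)\big]{\cal M}\,,
\label{eq:fact}
\ee
where $s=x_1x_2S$, $\sqrt S=13\TeV$, and $d\Pi_2$ is the two-body phase space, including the sum over final helicities. The vector ${\cal M}=({\cal M}_{\gamma\gamma},{\cal M}_{\gamma Z},{\cal M}_{Z\gamma},{\cal M}_{ZZ})$ is labelled by the incoming bosons. Longitudinal $Z$ bosons and $WW$ fusion add nonnegative terms, which we drop.

Every source of radiation contributes a positive semidefinite matrix to $\Phi$. Omitting a source thus lowers Eq.~\eqref{eq:fact} for every ${\cal M}$. We keep only elastic emission and emission from valence quarks with $Q_0<Q<Q_1$, where $Q_0=2\GeV$ and $Q_1=1\TeV$.

A quark of helicity $h$ radiates with splitting function $1/z$ if $\lambda=h$, and $(1-z)^2/z$ if $\lambda=-h$ \cite{EVA,mixed}. This gives
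\be
x\Phi^\lambda_{ab}=\frac{\alpha}{2\pi}\,\phi_{\rm el}\,\delta_{a\gamma}\delta_{b\gamma}
+\frac{\alpha}{4\pi}\sum_{q=u,d}\sum_{h=\pm}\int_{Q_0^2}^{Q_1^2}\frac{dQ^2}{Q^2}\,w_q^{h\lambda}(x,Q)\,v_av_b\,,
\label{eq:Phi}
\ee
with $v=(e_q,\,g_q^hG)$, $g_q^h=(T_3^h-e_qs_w^2)/(s_wc_w)$ and
\be
G=\frac{Q^2}{Q^2+m_Z^2}\,,\qquad
w_q^+=\int_x^1\!dy\,q_v(y,Q)\,,\qquad
w_q^-=\int_x^1\!dy\,q_v(y,Q)\Big(1-\frac xy\Big)^2 .
\ee
Elastic $Z$ emission has $G\sim10^{-4}$ and is neglected. We take $\alpha=1/137$, which slightly underestimates the flux.

Both $w_q^\pm$ are nonincreasing in $Q$ at every $x$. Indeed, leading-order evolution conserves the number of valence quarks and can only lower their momentum fractions, while $w_q^\pm$ count these quarks with weights that are nondecreasing in $y$. We may therefore lower the flux once more by freezing $w_q^\pm$ below $Q_c=16\GeV$ at its value at $Q_c$. From now on $\Phi$ denotes this reduced flux, with diagonal entries
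\be
x\Phi^\pm_{\gamma\gamma}=\frac{\alpha}{2\pi}(\phi_{\rm el}+\phi_{\rm in})\,,\qquad
x(\Phi^+_{ZZ}+\Phi^-_{ZZ})=\frac\alpha\pi\,\phi_Z\,.
\label{eq:diag}
\ee

\subsection{Interference with other couplings}

Let $\rho_i=\Phi_{\gamma Z}/\sqrt{\Phi_{\gamma\gamma}\Phi_{ZZ}}$ be the photon--$Z$ correlation in proton $i$. With $A_{ab}=(\Phi_{1,aa}\Phi_{2,bb})^{1/2}{\cal M}_{ab}$, the quadratic form in Eq.~\eqref{eq:fact} is $A^\dagger RA$, where
\be
R^{-1}=\frac1D\begin{pmatrix}1&-\rho_1\\-\rho_1&1\end{pmatrix}\otimes\begin{pmatrix}1&-\rho_2\\-\rho_2&1\end{pmatrix},
\qquad D=(1-\rho_1^2)(1-\rho_2^2)\,.
\ee
Let $P$ project on any subset of the four components. The Cauchy--Schwarz inequality gives
\be
|PA|^4=|A^\dagger PA|^2\le(A^\dagger RA)\,(A^\dagger PR^{-1}PA)\le(A^\dagger RA)\,\|PR^{-1}P\|\,|PA|^2 .
\ee

For the $\gamma Z$ final state, the $\gamma\gamma\gamma Z$ vertex fixes $A_{\gamma\gamma}$, and the corresponding entry of $R^{-1}$ is $1/D$. For the $\gamma\gamma$ final state it fixes $A_{\gamma Z}$ and $A_{Z\gamma}$. That block of $R^{-1}$ has eigenvalues $(1\pm\rho_1\rho_2)/D$. For all values of the other components we thus have
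\begin{align}
A^\dagger RA&\ge D\,|A_{\gamma\gamma}|^2 &&(\gamma Z\text{ final state}),\label{eq:b1}\\
A^\dagger RA&\ge\frac{D}{1+|\rho_1\rho_2|}\big(|A_{\gamma Z}|^2+|A_{Z\gamma}|^2\big)&&(\gamma\gamma\text{ final state}).\label{eq:b2}
\end{align}
These inequalities hold at each point of phase space, so they survive cuts on the diboson system.

\subsection{The photon--$Z$ correlation}

A complete cancellation would need $|\rho|=1$. This cannot occur, because photons are radiated at all virtualities while $Z$ emission switches off below $m_Z$. We now show that, for both helicities and all $x$,
\be
\rho^2\le\bar\rho^{\,2}\equiv\frac12\,\frac{\phi_{\rm in}}{\phi_{\rm el}+\phi_{\rm in}}\,.
\label{eq:rho}
\ee

The first step is that, for all real $k$ and all $Q_c\le Q'\le Q_1$,
\be
\int_{Q_0^2}^{Q'^2}\frac{dQ^2}{Q^2}(1-kG)^2\ge\frac12\int_{Q_0^2}^{Q'^2}\frac{dQ^2}{Q^2}\,.
\label{eq:step}
\ee
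Equivalently, the maximum over $k$ of $\int d\ln Q^2\,(2kG-k^2G^2)$ must not exceed $\ln(Q'/Q_0)$. The maximizer $k=\int G/\int G^2$ obeys $0<kG(Q_0)\le1$, so the integrand is positive below $Q_0$. Extending the integral down to $Q=0$ can therefore only raise the maximum, which becomes
\be
H=\frac{L^2}{L-G}\,,\qquad L=\ln\Big(1+\frac{Q'^2}{m_Z^2}\Big),\qquad G=G(Q')=1-e^{-L}.
\ee
It is attained at $k=L/(L-G)$, and its derivative is $dH/d\ln Q'^2=1-(kG-1)^2$.

The function $1/(kG)=1/(1-e^{-L})-1/L$ has derivative $L^{-2}-[2\sinh(L/2)]^{-2}>0$ and rises from $1/2$ to $1$. Hence $kG$ falls from 2 to 1, and $H$ is convex in $\ln Q'$. It then suffices to check the endpoints:
\be
H(Q_c)=2.020<\ln8=2.079\,,\qquad H(Q_1)=6.048<\ln500=6.215\,.
\ee
This proves Eq.~\eqref{eq:step}.

Each $w_q^\pm$ is nonnegative, nonincreasing in $Q$, and constant below $Q_c$. It is thus a positive superposition of the steps $\theta(Q'-Q)$ with $Q_c\le Q'\le Q_1$, and Eq.~\eqref{eq:step} remains true with the weight $w_q^\pm$ on both sides. Apply it to each term of Eq.~\eqref{eq:Phi} with $k=\kappa g_q^h/e_q$. For every real $\kappa$,
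\be
x\big(\Phi_{\gamma\gamma}-2\kappa\Phi_{\gamma Z}+\kappa^2\Phi_{ZZ}\big)\ge\frac\alpha{2\pi}\Big(\phi_{\rm el}+\frac12\phi_{\rm in}\Big).
\ee
The minimum of the left side over $\kappa$ is $x\Phi_{\gamma\gamma}(1-\rho^2)$, which proves Eq.~\eqref{eq:rho}. No particular shape of the valence densities was used.

Define the fluxes
\be
\hat\phi_\gamma=\phi_{\rm el}+\tfrac12\phi_{\rm in}\,,\qquad\hat\phi_Z=(1-\bar\rho^{\,2})\,\phi_Z\,.
\ee
We insert Eq.~\eqref{eq:rho} into Eqs.~\eqref{eq:b1} and \eqref{eq:b2} and sum over helicities. The two orderings $\gamma Z$ and $Z\gamma$ compensate the factor 2 in Eq.~\eqref{eq:xs}. In any mass window, and for arbitrary values of the other quartic couplings, we obtain
\begin{align}
\sigma(pp\to\gamma ZX)&\ge\sigma_0\int\frac{dx_1}{x_1}\frac{dx_2}{x_2}\,(x_1x_2)^3\,\hat\phi_\gamma(x_1)\,\hat\phi_\gamma(x_2)\,,\label{eq:main1}\\
\sigma(pp\to\gamma\gamma X)&\ge\sigma_0\int\frac{dx_1}{x_1}\frac{dx_2}{x_2}\,(x_1x_2)^3\,\frac{\hat\phi_\gamma(x_1)\,\hat\phi_Z(x_2)}{1+\bar\rho(x_1)\bar\rho(x_2)}\,.\label{eq:main2}
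\end{align}
With $\hat\zeta=\ze/\TeV^{-4}$, the normalization is
\be
\sigma_0=\frac{21}{40\pi}\Big(\frac\alpha\pi\Big)^2\ze^2S^3=1.695\cdot10^6\,\hat\zeta^2\ {\rm fb}\,.
\ee

\section{Event rates}
\label{se:rates}

\subsection{Elastic flux}

We use the same dipole form factors as Ref.~\cite{BFGR}, with scale $0.71\GeV^2$ and $\mu_p^2=7.78$. The flux integrated over virtuality is \cite{Budnev}
\be
\phi_{\rm el}=(1-x)\Big[(1+7.155\,r)\,T(\nu)-\nu^3+0.02757\Big(1+\frac r4\Big)T(-3.96\,\nu)\Big],
\ee
where $r=x^2/(1-x)$, $\nu=1/(1+1.240\,r)$ and $T(\nu)=-\ln(1-\nu)-\nu-\nu^2/2-\nu^3/3$.

This allows a check of the normalization. In the tagging acceptance $0.015<x<0.15$, one finds $\int x^2\phi_{\rm el}\,dx=2.06\cdot10^{-3}$. For $\hat\zeta=0.4$ and a survival probability of 0.9, the tagged cross section is $0.9\,\sigma_0\,(2.06\cdot10^{-3})^2=1.04$~fb. The Monte Carlo value in Ref.~\cite{BFGR} is about 1.1~fb. Inclusive rates need no survival factor.

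\subsection{Inelastic flux}

The moments $m_N=\int_0^1x^{N-2}\phi\,dx$ follow from Eq.~\eqref{eq:Phi}:
\be
m_N^{\rm in}=\tfrac12P_NJ_N^\gamma\sum_qe_q^2\,q_N\,,\qquad
m_N^Z=\tfrac12P_NJ_N^Z\sum_q\bar g_q^2\,q_N\,,\qquad
P_N=\frac2{N-1}-\frac2N+\frac1{N+1}\,.
\ee
The helicity-averaged squared couplings are $\bar g_u^2=0.404$ and $\bar g_d^2=0.520$. The valence moments $q_N=\int y^{N-1}q_v(y,Q_0)\,dy$ are taken from the fit of Ref.~\cite{BBG}.

We evolve them with the five-flavour leading-order factor $(\ell_0/\ell)^{d_N}$, where
\be
\ell=\ln\frac{Q^2}{(0.2\GeV)^2}\,,\qquad
d_N=\frac8{23}\Big[2\sum_{j=1}^N\frac1j-\frac32-\frac1{N(N+1)}\Big].
\ee
At $Q_0$, $Q_c$ and $Q_1$ one has $\ell_0=4.605$, $\ell_c=8.764$ and $\ell_1=17.034$. The virtuality integrals are
\be
J_N^\gamma=\Big(\frac{\ell_0}{\ell_c}\Big)^{d_N}\Big[\ell_c-\ell_0+\ell_c\,\frac{(\ell_1/\ell_c)^{1-d_N}-1}{1-d_N}\Big],\qquad
J_N^Z\simeq3.806\,\Big(\frac{\ell_0}{14.85}\Big)^{d_N}.
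\ee
Here $3.806=\int G^2d\ell$, and 14.85 is the mean of $\ell$ with weight $G^2$. By convexity, the use of the mean slightly underestimates $J_N^Z$. The moments are listed in Table~\ref{tab:mom}.

\begin{table}[t]
\centering
\begin{tabular}{|c||c|c|c|c|c||c|c|}
\hline
$N$&$u_N$&$d_N$ (valence)&$d_N$ (exponent)&$J_N^\gamma$&$J_N^Z$&$m_N^{\rm in}$&$m_N^Z$\\ \hline\hline
2&0.299&0.124&0.4638&8.278&2.211&0.8094&0.2730\\
3&0.0871&0.0315&0.7246&6.619&1.629&0.08149&0.02449\\
4&0.0333&0.0105&0.9101&5.657&1.311&0.01656&0.004544\\ \hline
\end{tabular}
\caption{\label{tab:mom}Valence moments at $2\GeV$, evolution exponents and flux moments.}
\end{table}

Following the method of Ref.~\cite{BG}, we match the three moments to the form $Ax^a(1-x)^b$. The conditions $m_3/m_2=(a+1)/(a+b+2)$ and $m_4/m_3=(a+2)/(a+b+3)$ give
\be
\phi_{\rm in}=3.09\,x^{-0.218}(1-x)^{5.99},\qquad
\phi_Z=1.06\,x^{-0.237}(1-x)^{6.74}.
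\ee
The procedure can be tested on $q_v\propto y^{-1/2}(1-y)^4$, which has similar moment ratios and an elementary flux. The ratio of the matched flux to the exact one is 0.98, 1.04 and 0.95 at $x=0.09$, 0.25 and 0.49.

The elastic and inelastic photon fluxes together have $m_4=0.034$. Double tagging therefore retains only about $(0.00206/0.034)^2\simeq0.4\%$ of the photon-fusion signal of a contact interaction.

\subsection{Cross sections}

Table~\ref{tab:flux} gives the fluxes at $x_k=2^{-k/2}$. It shows that $\bar\rho^{\,2}<0.3$, so we replace the denominator in Eq.~\eqref{eq:main2} by 1.3. Define
\be
U_a(k)=10^3x_k^3\,\hat\phi_a(x_k)\,,\qquad C_{ab}(n)=\sum_kU_a(k)\,U_b(n-k)\,,\qquad n=4\log_2\frac{\sqrt S}{m}\,.
\ee
The sum is the trapezoidal rule for the rapidity integral at fixed mass. On the same grid this rule reproduces $m_4^{\rm in}$ and $m_4^Z$ to within 1\%. The right sides of Eqs.~\eqref{eq:main1} and \eqref{eq:main2} then give the minimal rates
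\be
\sigma^{\min}_{\gamma ZX}=0.2035\,\hat\zeta^2\,{\rm fb}\int dn\,C_{\gamma\gamma}\,,\qquad
\sigma^{\min}_{\gamma\gamma X}=\frac{0.2035}{1.3}\,\hat\zeta^2\,{\rm fb}\int dn\,C_{\gamma Z}\,.
\label{eq:num}
\ee
We integrate over $n$ by quadratic interpolation of Table~\ref{tab:C}.

\begin{table}[t]
\centering
\begin{tabular}{|c|c||c|c|c||c|c|}
\hline
$k$&$x_k$&$\phi_{\rm el}$&$\phi_{\rm in}$&$\phi_Z$&$U_\gamma$&$U_Z$\\ \hline\hline
1&0.707&0.00795&0.00213&0.00029&3.19&0.093\\
2&0.500&0.1002&0.0565&0.0117&16.06&1.198\\
3&0.354&0.319&0.284&0.0717&20.39&2.422\\
4&0.250&0.636&0.746&0.212&15.76&2.416\\
5&0.177&1.049&1.406&0.431&9.68&1.699\\
6&0.125&1.560&2.185&0.705&5.18&0.976\\
7&0.0884&2.151&3.012&1.010&2.525&0.494\\
8&0.0625&2.797&3.842&1.324&1.152&0.230\\
9&0.0442&3.479&4.652&1.637&0.501&0.101\\ \hline
\end{tabular}
\caption{\label{tab:flux}Photon and $Z$ fluxes on the integration grid.}
\end{table}

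\begin{table}[t]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|}
\hline
$n$&10&9&8&7&6&5&4&3&2\\
$m$ (TeV)&2.30&2.73&3.25&3.86&4.60&5.47&6.50&7.73&9.19\\ \hline\hline
$C_{\gamma Z}$&66.0&94.4&119.9&129.9&113.4&72.5&28.9&5.3&0.3\\
$C_{\gamma\gamma}$&400&605&826&987&984&755&388&102&10\\ \hline
\end{tabular}
\caption{\label{tab:C}Convolutions of the last two columns of Table~\ref{tab:flux}. Subscripts denote the incoming bosons.}
\end{table}

\section{Event selection}
\label{se:sel}

We use two ATLAS searches at $13\TeV$. Neither requires nor vetoes additional jets.

The diphoton search \cite{ATLASaa} uses $139\,{\rm fb}^{-1}$, and its highest-mass event lies at $2.36\TeV$. It selects photons with $|\eta|<2.37$, and requires $E_T/m>0.3$ for the leading one and $0.25$ for the other. At leading power the $E_T$ cuts amount to $|\cos\theta|<0.8$, which keeps 74\% of the distribution in Eq.~\eqref{eq:xs}. For energetic photons ATLAS reports an identification efficiency above 90\% and a calorimeter isolation efficiency near 98\% \cite{ATLAShad}. Together these give $0.74\,(0.90\cdot0.98)^2=0.58$. We adopt $\epsilon_{\gamma\gamma}=0.50$ to allow for the calorimeter transition region and other small losses.

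The $Z(\ell\bar\ell)\gamma$ search \cite{ATLASlla} uses $140\,{\rm fb}^{-1}$ and extends to $3.4\TeV$. Its highest-mass event lies at $2.2\TeV$. Its limits on $\sigma{\cal B}(X\to Z\gamma)$ reach 0.6~fb for both spin-0 and gluon-produced spin-2 resonances. Our angular distribution is a mixture of these two cases, since
\be
(3+\cos^2\theta)^2=8+(1+6\cos^2\theta+\cos^4\theta)\,.
\ee
A limit in an empty region corresponds to three events, which implies an efficiency of $3/(140\cdot0.6)=0.036$, including the $Z$ branching fraction. We adopt $\epsilon_{\gamma Z}=0.030$ and count no signal above $3.4\TeV$ in this channel.

We merge the two samples. Let $\mu(m)$ be the expected number of events from all sources above mass $m$, and let $m_{\max}$ be the highest observed mass. The inequality $\mu(m_{\max})>N$ requires an empty interval with Poisson mean $N$, so its probability is at most $e^{-N}$. Hence $\mu(m_{\max})<3.0$ at 95\% CL, even though the threshold is read from the data. The signal above $2.4\TeV$ obeys the same bound, and no background is subtracted.

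We assign a 20\% uncertainty to the signal normalization. This estimate combines in quadrature about 10\% each for the quark densities with their QCD evolution, the moment matching and the efficiencies, and about 5\% each for the elastic form factors and power corrections. The last are small because the mean $Z$ virtuality in Eq.~\eqref{eq:Phi} is $0.24\TeV^2$, or 3\% of a typical $m^2$. Averaging over a Gaussian normalization \cite{CH} gives $\exp(-N+0.02N^2)=0.05$, so that
\be
N=139\,{\rm fb}^{-1}\,\epsilon_{\gamma\gamma}\,\sigma^{\min}_{\gamma\gamma X}+140\,{\rm fb}^{-1}\,\epsilon_{\gamma Z}\,\sigma^{\min}_{\gamma ZX}<3.2\,.
\label{eq:N}
\ee

Three effects are left out. The SM $\gamma\gamma\gamma Z$ loop amplitude \cite{JT} is of order 0.1 at $m=3\TeV$, compared with $2\zeta m^4\simeq4.5$ at the limit found below. Interference with electroweak diagrams in which the final bosons are radiated from quark lines lies outside the equivalent boson approximation. Finally, we omit electroweak radiative corrections to the signal, as do Refs.~\cite{BFGR,ATLAScomb}. These can be sizeable at TeV energies, so beyond leading order $\ze$ should be read as the strength of the amplitude near $3\TeV$.

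\section{Limits and expected sensitivities}
\label{se:lim}

We count signal events only for $2.4\TeV<m<M$, so nothing is assumed about the amplitudes above the cutoff $M$. For $M=3.8\TeV$, the diphoton window is $7.10<n<9.75$ and gives $\int C_{\gamma Z}\,dn=284$. The $\ell\bar\ell\gamma$ window is $7.74<n<9.75$ and gives $\int C_{\gamma\gamma}\,dn=1330$. Table~\ref{tab:lim} shows the results for several cutoffs.

\begin{table}[t]
\centering
\begin{tabular}{|l||c|c|c||c|c|}
\hline
$M$ (TeV)&3.0&3.4&3.8&5.0&none\\ \hline\hline
$\sigma^{\min}_{\gamma\gamma X}/\hat\zeta^2$ (fb)&18.4&31.6&44.5&74&91\\
$\sigma^{\min}_{\gamma ZX}/\hat\zeta^2$ (fb)&153&271&271&271&271\\
$N/\hat\zeta^2$&1920&3330&4230&6280&7460\\ \hline
Limit on $\ze$ ($10^{-14}\GeV^{-4}$)&4.1&3.1&\bf2.8&2.3&2.1\\ \hline
\end{tabular}
\caption{\label{tab:lim}Minimal signal and 95\% CL limits, with all other quartic couplings free. The last two columns violate Eq.~\eqref{eq:unit} and serve only for comparison with non-unitarized results.}
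\end{table}

Our main result is the limit for $M=3.8\TeV$,
\be
\boxed{\ \sqrt{\zeta^2+\tilde\zeta^2-\tfrac23\zeta\tilde\zeta+\chi_1^2+\chi_2^2+\tfrac23\chi_1\chi_2}<2.8\cdot10^{-14}\GeV^{-4}\quad(95\%\ {\rm CL})\,.\ }
\label{eq:result}
\ee
At this value $\ze M^4=5.8$, so Eq.~\eqref{eq:unit} is satisfied. Each of the four coefficients is below $3.0\cdot10^{-14}\GeV^{-4}$ in modulus when the other three are free.

The limit depends mildly on the experimental inputs. In units of $10^{-14}\GeV^{-4}$, the diphoton sample alone gives 3.2 and the $\ell\bar\ell\gamma$ sample alone gives 5.3. Raising the threshold from 2.4 to $2.7\TeV$ gives 3.1. Halving the entire signal gives 3.9.

\begin{table}[t]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
Method&Couplings varied&Mass cutoff&$\ze$\\ \hline\hline
Proton tagging, $300\,{\rm fb}^{-1}$, projected \cite{BFGR}&$\zeta$&$1.9\TeV$&12\\
Proton tagging, $3000\,{\rm fb}^{-1}$, projected \cite{BFGR}&$\zeta$&$1.9\TeV$&11\\
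ATLAS combination, unitarized \cite{ATLAScomb}&$f_{T8}$&$2.0\TeV$&36\\
ATLAS combination, unitarized \cite{ATLAScomb}&$f_{T9}$&$2.1\TeV$&33\\
This work&all&$3.8\TeV$&\bf2.8\\ \hline
ATLAS $Z(\nu\bar\nu)\gamma jj$ \cite{ATLASnunu}&$f_{T8}$&none&7.6\\
This work&all&none&\bf2.1\\ \hline
\end{tabular}
\caption{\label{tab:comp}Largest $\ze$ allowed at 95\% CL, in units of $10^{-14}\GeV^{-4}$. For proton tagging the cutoff is the edge of the acceptance.}
\end{table}

Table~\ref{tab:comp} compares this result with earlier ones. The unitarized ATLAS combination allows $|f_{T8}|<0.28\TeV^{-4}$ and $|f_{T9}|<0.53\TeV^{-4}$ \cite{ATLAScomb}. By Eq.~\eqref{eq:map}, it admits values of $\ze$ twelve to thirteen times larger than Eq.~\eqref{eq:result}. Conversely, Eq.~\eqref{eq:result} implies $|f_{T8}|<0.022\TeV^{-4}$ and $|f_{T9}|<0.045\TeV^{-4}$ for single operators. Without a cutoff, the combination is dominated by the $Z(\nu\bar\nu)\gamma jj$ channel, whose limit $|f_{T8}|<0.059\TeV^{-4}$ \cite{ATLASnunu} we improve by a factor 3.6.

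For operators built from $SU(2)_L$ fields alone, the $\gamma\gamma\gamma Z$ vertex is a small component, and single-operator limits can correspond to smaller values of $\ze$. Such limits rely on the accompanying vertices and do not bound $\ze$ in general. The recent $\gamma\gamma jj$ measurement \cite{ATLASaajj} also gives intervals on individual operators. It is not part of the combination, and we have not compared with it numerically. Projections for multi-TeV muon colliders \cite{MuC} go beyond all the LHC values discussed here.

Equation~\eqref{eq:result} is four times below the high-luminosity projection of Ref.~\cite{BFGR}. With $300\,{\rm fb}^{-1}$, no refinement of the double-tagged analysis in the same acceptance could reach it. The tagged cross section is $6.5\,\hat\zeta^2$~fb, so even perfect efficiency for all $Z$ decays and zero background would give $3.9\cdot10^{-14}\GeV^{-4}$. Tagging does keep two advantages: it identifies the initial state, and it needs the contact description only below $1.9\TeV$.

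The inclusive reach will improve with luminosity. The present data limit the background above $2.4\TeV$ to three events, or $b\le65$ at $3000\,{\rm fb}^{-1}$. Suppose the background takes this largest value and is known to 10\%. A counting experiment then excludes about $2\sqrt{b+(0.1b)^2}=21$ signal events. With unchanged energy, efficiencies and cutoff, the expected limit is $\ze<1.5\cdot10^{-14}\GeV^{-4}$, seven times below the tagged projection at the same luminosity.

Finally, Eqs.~\eqref{eq:width} and \eqref{eq:result} give
\be
{\cal B}^{\rm NP}(Z\to\gamma\gamma\gamma)<1.2\cdot10^{-15}\,.
\ee
The direct limit is $2.2\cdot10^{-6}$ \cite{ATLAS3a}, and the SM prediction quoted in Ref.~\cite{BFGR} is $5.4\cdot10^{-10}$. Even with maximal interference, the operators of Eq.~\eqref{eq:L} can change the SM rate by only $2({\cal B}^{\rm NP}/{\cal B}^{\rm SM})^{1/2}\simeq0.3\%$. For the scalar of Eq.~\eqref{eq:scalar}, provided that $m_\varphi$ lies well above $M$, we find
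\be
m_\varphi>6.0\TeV\cdot\frac{1\TeV}{\sqrt{|f^{\gamma\gamma}f^{\gamma Z}|}}\,.
\ee

\section{Conclusion}

The inclusive diphoton spectrum is a sensitive probe of the $\gamma\gamma\gamma Z$ coupling, through photon--$Z$ fusion. Because photons and $Z$ bosons are radiated at different virtualities, other quartic couplings cannot remove this signal. Equations~\eqref{eq:main1} and \eqref{eq:main2} make this statement quantitative, and they are proven within the leading-order equivalent boson approximation.

Applied to published Run~2 data, they give $\ze<2.8\cdot10^{-14}\GeV^{-4}$ for the CP-even and CP-odd couplings together. The limit assumes that the contact description holds up to $3.8\TeV$, and it weakens to $4.1\cdot10^{-14}\GeV^{-4}$ for a cutoff of $3\TeV$. Its numerical value relies on analytic fluxes and estimated efficiencies, which a full detector-level analysis should refine. Such an analysis could also restore the sea quarks, the low-virtuality inelastic photons and the actual photon--$Z$ correlation, each of which would increase the minimal signal.

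\end{document}
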